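# Honeycomb Vortex Lattices in Strongly Interacting Binary Superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground states of a rotating, repulsive two-component superfluid at strong interactions, within Gross–Pitaevskii theory and without a lattice ansatz. In a periodic cell with any fixed even number of vortices per species, we prove that the vortices converge to two triangular lattices interlaced as a honeycomb whenever $g_{12}>0$ and $g-g_{12}\to\infty$. The ratio $g_{12}/g$ may approach $0$ or $1$ at any rate. We obtain the energy locking the two lattices in closed form. We also show that the honeycomb fails in a strip of fixed width along the miscibility line. The phase boundaries previously found numerically therefore lie at $g_{12}=g+O(1)$.

## I. Introduction

A rotating superfluid stores angular momentum in a lattice of quantised vortices. In a mixture of two superfluids, both the shapes of the lattices and their relative position must be determined. Mueller and Ho [1] studied this problem in the lowest Landau level (LLL), among pairs of congruent lattices. They found triangular, oblique, square and rectangular phases, a classification recently proved by Luo and Wei [2].

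Away from the LLL the evidence has been numerical or formal [3–5]. Mingarelli, Keaveny and Barnett [5] computed the phase diagram with two vortices per species per cell. They found that the triangular phase takes over at strong interactions, and argued heuristically that the three phase boundaries $\overline T_j(g)$ become straight lines of unit slope.

The usual vortex asymptotics [6] cannot decide this question, because the renormalised energy contains no interaction between vortices of different species [7]. Such an interaction appears only at higher order, as a potential $(\log r)/r^2$ derived formally in [4, 8]. For two triangular lattices even its logarithmic part does not select the offset. The selection occurs at the order of the squared healing length.

In this work we reach that order rigorously. The main tool is an exact splitting of the energy into two one-species problems and a nonnegative remainder. It cancels the core energies without requiring their values. The results are Theorems 1 and 2.

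Section II sets out the model and Sec. III the variational framework. Section IV states and proves the results. Two technical lemmas are proved in the Appendix.

## II. The two-component model

We take equal masses and equal intraspecies couplings $g$. Lengths are measured in units of the magnetic length $\ell_B$, densities in units of the bulk density, and energies per particle in units of $\hbar\Omega$. Then $g=(\ell_B/\xi)^2$, with $\xi$ the healing length. At equal chemical potentials $\mu_j=g+g_{12}$, the functional of [5] is, up to a constant,

$$
E=\int_{\mathbb T}e,\qquad e=|D\psi_1|^2+|D\psi_2|^2+V(\sigma),\qquad V(\sigma)=\tfrac12\,\sigma\cdot\mathcal G\sigma . \tag{1}
$$

Here $D=\nabla-i\mathbf A$, $\operatorname{curl}\mathbf A=1$, $\sigma_j=|\psi_j|^2-1$ and $\mathcal G=\begin{pmatrix}g&g_{12}\\g_{12}&g\end{pmatrix}$. The current of a wavefunction is $J=\operatorname{Im}(\bar\psi D\psi)$ and its velocity is $v=J/|\psi|^2$.

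The cell $\mathbb T$ is a rectangular torus of area $2\pi N$, with $N$ even and fixed. Magnetic translation by a period multiplies each $\psi_j$ by a constant phase. A *ground state* minimises $E$ over the wavefunctions, these phases and the aspect ratio. Its energy is $E_0$.

For $0<g_{12}<g$ put

$$
\alpha=\frac{g_{12}}g,\qquad \varepsilon=(g-g_{12})^{-1/2},\qquad \lambda=\frac{g_{12}}{g^2-g_{12}^2}=\frac{\alpha\varepsilon^2}{1+\alpha}.
$$

Then $V(\sigma)\ge|\sigma|^2/2\varepsilon^2$, $\|\mathcal G^{-1}\|=\varepsilon^2$ and $(\mathcal G^{-1})_{12}=-\lambda$.

We consider sequences with $\varepsilon\to0$ and arbitrary $\alpha\in(0,1)$, and pass to subsequences freely. Constants $C$ and $c_0>0$ are independent of $\varepsilon$, and $c>0$ is an exponent that may decrease from line to line. Low energy confines the aspect ratio (see the Appendix), so for small $\varepsilon$ minimisers exist and are smooth.

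For a set $a$ of $N$ distinct points of $\mathbb T$, let $d_a$ be the distance to $a$, and define

$$
\Delta h_a=2\pi\sum_i\delta_{a_i}-1,\qquad w_a=\nabla^\perp h_a,\qquad
W(a)=\lim_{t\to0}\Big(\int_{d_a>t}|w_a|^2-2\pi N\log\frac1t\Big).
$$

For suitable boundary phases there is a unimodular wavefunction $e^{i\Theta_a}$ with velocity $w_a$. Let $W_\triangle$ be the value of $W$ on a triangular lattice. Since $N$ is even, some rectangular cells carry one. We use the following one-species result.

**(C)** *On every rectangular cell, $W(a)\ge W_\triangle$, with equality only if $a$ is a triangular lattice.*

For $N=2$, the setting of [5], this is classical. The Green function of a rectangular torus has only the half-periods as critical points [9], so a minimiser is a Bravais lattice, and among those the triangular one is the unique minimiser [10]. For general $N$, (C) is a theorem of Muratov and Simon [11, Sec. 2.1], building on [12]. These two works are recent computer-assisted preprints, and we need them only for $N>2$.

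## III. Variational framework

### A. Splitting the energy

Consider the problem in which only one species rotates:

$$
F(\phi,f)=\int_{\mathbb T}|D\phi|^2+|\nabla f|^2+V(|\phi|^2-1,\;f^2-1).
$$

Here $\phi$ is a wavefunction as above and $f$ is real and periodic. Let $F_0$ be the minimum of $F$, including over the aspect ratio. We use $e$ and $\sigma$ for this problem too, writing $\sigma=(-\nu,\beta)$ with $\nu=1-|\phi|^2$ and $\beta=f^2-1$.

The next identity adapts the familiar truncation argument for competing systems. We write $\sigma^\pm\ge0$ for positive and negative parts.

**Lemma 1.** *Let $\psi^\sharp=\max(1,|\psi|)$ and $\psi^\flat=\psi/\psi^\sharp$. Then*

$$
E(\psi_1,\psi_2)=F(\psi_1^\flat,\psi_2^\sharp)+F(\psi_2^\flat,\psi_1^\sharp)+\int_{\mathbb T}R, \tag{2}
$$

$$
R=\sigma_1^+|v_1|^2+\sigma_2^+|v_2|^2+g_{12}(\sigma_1^+\sigma_2^++\sigma_1^-\sigma_2^-)\ge0 .
$$

*Proof.* Treating $|\psi|\le1$ and $|\psi|>1$ separately gives $|D\psi|^2=|D\psi^\flat|^2+|\nabla\psi^\sharp|^2+\sigma^+|v|^2$. Expanding $\sigma_1\sigma_2$ gives

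$$
V(\sigma)=V(-\sigma_1^-,\sigma_2^+)+V(\sigma_1^+,-\sigma_2^-)+g_{12}(\sigma_1^+\sigma_2^++\sigma_1^-\sigma_2^-).\qquad\square
$$

The same computation gives $F(\phi,f)\ge F(\phi^\flat,f^\sharp)$. We therefore always choose a minimiser of $F$ with $|\phi|\le1\le f$.

### B. One rotating species

**Lemma 2.** *We have $F_0\le2\pi N\log(1/\varepsilon)+C$. Suppose that $|\phi|\le1\le f$ and $F(\phi,f)\le F_0+O(\varepsilon)$. Along a subsequence there are $N$-point sets $a$ that lie, together with the periods of the cell, within $C\varepsilon^c$ of a triangular lattice, and satisfy*

$$
\int_{d_a>\varepsilon^c}X\le C\varepsilon^c,\qquad X=|D\phi-iw_a\phi|^2+|\nabla f|^2+V. \tag{3}
$$

**Lemma 3.** *(a) There is an absolute $\eta_0>0$ with the following property. Suppose that a critical point of $E$ or $F$ has $\int_{B_s}e\le\eta_0$ on a disc of radius $s\in[\varepsilon^{1/2},1]$, and put $M=s^{-2}\int_{B_s}e$. Then $e\le CM$ and $V\le C\varepsilon^2(M^2+\varepsilon^2)$ on $B_{s/4}$.*

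*(b) For a minimiser of $F$, put $Q=|w_a|^2+\varepsilon^c$. Where $d_a\ge\varepsilon^c$,*

$$
e\le CQ,\qquad V\le C\varepsilon^2Q^2,\qquad \alpha\nu+\beta\le C\lambda Q .
$$

*Moreover, $\beta\le\alpha$ everywhere and $\int_{\mathbb T}(\alpha\nu+\beta)\le C\lambda\log(1/\varepsilon)$.*

### C. Relaxation of the densities

Given two point sets $a,b$ and a fixed $r>0$, put

$$
S_r=\{d_a\ge r,\ d_b\ge r\},\qquad q=(|w_a|^2,|w_b|^2),\qquad \sigma^*=-\mathcal G^{-1}q .
$$

Suppose that on $S_r$ a state has $|\sigma|\le C\varepsilon^2$ and $|v_j|^2-q_j\to0$ in $L^1$. Completing the square in $\sigma$ gives

$$
\int_{S_r}e=\int_{S_r}\big(|v_1|^2+|v_2|^2-V(\sigma^*)+Z\big)+o(\varepsilon^2), \tag{4}
$$

where

$$
Z=\sum_j\big|\nabla|\psi_j|\big|^2+V(\sigma-\sigma^*).
$$

The error is exactly $\int_{S_r}\sum_j\sigma_j(|v_j|^2-q_j)$. The formula also applies to $F$, with $v_2=q_2=0$.

Let a single prime denote a one-species state with the phase of $\psi_1$. Let a double prime denote one with the phase of $\psi_2$, its components listed in reverse order. If all three states satisfy the hypotheses of (4), then $(\mathcal G^{-1})_{12}=-\lambda$ gives

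$$
\int_{S_r}(e-e'-e'')=\int_{S_r}\big(\lambda q_1q_2+Z-Z'-Z''\big)+o(\varepsilon^2). \tag{5}
$$

**Lemma 4.** *If $(\phi,f)$ is as in Lemma 2 and $|\sigma|\le C\varepsilon^2$ on $S_{r/2}$, then*

$$
F(\phi,f)\ge F_0+\int_{S_r}Z-o(\varepsilon^2).
$$

*Proof.* By (3), $|v|^2-q_1\to0$ in $L^1(S_{r/2})$ and $\nabla\sigma\to0$ in $L^2(S_{r/2})$. Take a cutoff $0\le\theta\le1$ equal to $1$ on $S_r$ and supported in $S_{r/2}$. Keep the phase and replace $\sigma$ by $\sigma+\theta(\sigma^*-\sigma)$.

The potential part of $Z$ is multiplied by $(1-\theta)^2$. The new density gradient is $(1-\theta)\nabla\sigma+O(\varepsilon^2)$, so the gradient part is multiplied by the same factor, up to $o(\varepsilon^2)$ in $L^1$. Apply (4) on $S_{r/2}$ to both states, and use that the new energy is at least $F_0$. $\square$

We also need a product formula of Lassoued–Mironescu type [13]. If $D^2\phi=U\phi$ with $U$ real, and $p$ is real and periodic, integration by parts gives

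$$
\int|D(\phi p)|^2=\int|\phi|^2\big(|\nabla p|^2-Up^2\big). \tag{6}
$$

Likewise, $\int|D(f\psi)|^2=\int f^2(|D\psi|^2-U|\psi|^2)$ if $\Delta f=Uf$.

## IV. Results

Let $\Lambda$ denote a triangular lattice of cell area $2\pi$, and $z$ the centroid of an elementary triangle. Put

$$
L=1-2^{-2}+4^{-2}-5^{-2}+7^{-2}-\cdots\approx0.781,\qquad I_*=\frac{\pi N}{2}L .
$$

**Theorem 1.** *Take any sequence of couplings with $g_{12}>0$ and $g-g_{12}\to\infty$, and any corresponding ground states. Along a subsequence there are a triangular lattice $\Lambda$ and a point $x_0$ such that:*

1. *The periods of the cell converge to vectors of $\Lambda$.*
2. *Both $|\psi_j|$ tend to $1$ locally uniformly off the honeycomb $(x_0+\Lambda)\cup(x_0+z+\Lambda)$.*
3. *On small fixed circles, the winding numbers of $(\psi_1,\psi_2)$ are eventually $(1,0)$ about each site of the first sublattice and $(0,1)$ about each site of the second.*

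*Moreover,*

$$
E_0=2F_0+\Big(\frac{\pi N}{2}L+o(1)\Big)\frac{g_{12}}{g^2-g_{12}^2}. \tag{7}
$$

Thus, for each tolerance, there is a $K$ such that every ground state with $0<g_{12}\le g-K$ is a honeycomb to within that tolerance.

Call a state *honeycomb-symmetric* if each $\psi_j$ transforms like the LLL state whose zeros form the $j$th sublattice of a honeycomb, under magnetic translations by $\Lambda$ and rotations by $2\pi/3$ about the sites. This is the symmetry of the triangular phase of [1, 5].

**Theorem 2.** *If $g\ge100$ and $0\le g-g_{12}\le1/20$, no ground state is honeycomb-symmetric.*

In the oblique, square and rectangular phases, the vortices of the two species together form a Bravais lattice, and such configurations cannot converge to a honeycomb. The boundaries of [5] in the miscible region therefore obey, for large $g$,

$$
g-K\le\overline T_1\le\overline T_2\le\overline T_3\le g,\qquad \overline T_1\le g-\tfrac1{20}. \tag{8}
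$$

### A. The locking integral

**Proposition.** *If $a$ and $b$ are triangular lattices on $\mathbb T$, then $I(a,b)=\int_{\mathbb T}|w_a|^2|w_b|^2\ge I_*$, with equality exactly when $b=a\pm z$.*

*Proof.* Assume $I<\infty$. Since $|w_b|\sim1/d_b$ near $b$, the lattices are disjoint and $w_a$ vanishes on $b$. Take $a=\Lambda$.

By symmetry, the three half-periods and $\pm z$ are critical points of $h_a$. There are no others, because the Green function of a torus has at most five [9]. Hence $b\subset\Lambda/6$. The equation $m^2+mn+n^2=36$ has only its six obvious solutions, so the shortest lattice vectors of $b$ belong to $\Lambda$. Thus $b=\Lambda+p$, where $p$ is one of the five critical points.

Identify reciprocal vectors $k\in\Lambda^*$ with complex numbers, and put

$$
H=(\partial_x-i\partial_y)h_a=-i\sum_{k\ne0}\frac{e^{ik\cdot x}}{k},\qquad \Pi(x)=H(x)H(x-p).
$$

Since $H(\pm p)=0$, the function $\Pi$ is bounded, and

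$$
(\partial_x+i\partial_y)\Pi=-H(x)-H(x-p).
$$

Therefore $\widehat\Pi(k)=(1+e^{-ik\cdot p})/k^2$ for $k\ne0$. Parseval's identity gives

$$
\frac{I}{2\pi N}=|\widehat\Pi(0)|^2+\sum_{k\ne0}\frac{2+2\cos k\cdot p}{|k|^4}.
$$

The shortest reciprocal vectors have $|k|^2=4\pi/\sqrt3$. The standard factorisation of the hexagonal Epstein zeta function gives

$$
\Sigma=\sum_{k\ne0}|k|^{-4}=\frac{3}{16\pi^2}\,6\zeta(2)L=\frac{3L}{16}.
$$

For $p=\pm z$, threefold symmetry gives $\widehat\Pi(0)=0$. The numerator equals $4$ on a copy of $\Lambda^*$ dilated by $\sqrt3$, and $1$ elsewhere. The sum is $4\Sigma/9+8\Sigma/9=4\Sigma/3$, so $I=I_*$.

For a half-period, the numerator equals $4$ on a sublattice of index two, and $0$ elsewhere. The three such sublattices are congruent. They cover $2\Lambda^*$ three times and the rest of $\Lambda^*$ once. The sum is therefore $\frac43(\Sigma+2\Sigma/16)=3\Sigma/2$, which is larger. $\square$

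### B. Upper bound

We prove

$$
E_0\le2F_0+\lambda\,(I_*+o(1)). \tag{9}
$$

Let $(\phi',f')$ minimise $F$, with $a$ given by Lemma 2. Let $(\phi'',f'')$ be its magnetic translate by $z$, and put $b=a+z$. Thus $\sigma'=(-\nu',\beta')$ and $\sigma''=(\beta'',-\nu'')$. We let $\varepsilon\to0$ at fixed small $r$, and then $r\to0$. Constants multiplying $r^2$ do not depend on $r$.

The lattice velocity vanishes at $\pm z$, so Lemma 2 gives $Q''\le C(d_a^2+\varepsilon^c)$ near $a$. Split the region $d_a<r$ at $d_a=\varepsilon^c$. In the inner part use $Q''\le C\varepsilon^c$ and the logarithmic integral bounds of Lemmas 2 and 3. In the outer part use Lemma 3(b) and $Q'\le Cd_a^{-2}$. This yields

$$
\int_{d_a<r}(\alpha\nu'+\beta')Q''\le C\lambda\,(r^2+o(1)),\qquad
\int_{d_a<r}e'Q''\le C\,(r^2+o(1)). \tag{10}
$$

The same bounds hold with the species exchanged. Lemmas 3 and 4 also give $\int_{S_r}(Z'+Z'')=o(\varepsilon^2)$. By passing to subsequences, it suffices to treat two cases.

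*Case I: $\alpha$ is bounded below.* Here $\lambda$ is comparable to $\varepsilon^2$. Let $\theta_a$ be a cutoff equal to $0$ for $d_a\le r$ and $1$ for $d_a\ge2r$, and define $\theta_b$ likewise. Give $\psi_1,\psi_2$ the phases of $\phi',\phi''$, and set

$$
\sigma=\theta_b\sigma'+\theta_a\sigma''.
$$

Where $d_a<r$,

$$
e-e'-e''\le(\beta'+\nu'')|v_2|^2\le C\beta'Q''+C\varepsilon^2 .
$$

By (10), these discs contribute at most $C\varepsilon^2(r^2+o(1))$. So do the discs about $b$.

On $S_r$ we have $\int|\nabla\sigma|^2=o(\varepsilon^2)$ and

$$
\sigma-\sigma^*=\theta_b(\sigma'-\sigma'^*)+\theta_a(\sigma''-\sigma''^*)-(1-\theta_b)\sigma'^*-(1-\theta_a)\sigma''^* .
$$

The first two terms contribute $o(\varepsilon^2)$ to $\int V$. The last two have $V\le C\varepsilon^2$ and are supported on an area $O(r^2)$. Hence $\int_{S_r}Z\le C\varepsilon^2(r^2+o(1))$, and (5) gives (9).

*Case II: $\alpha\to0$.* The errors must now be small compared with $\lambda\ll\varepsilon^2$. Take $\psi_1=\phi'f''$ and $\psi_2=f'\phi''$. Then $\sigma=\sigma'+\rho'\sigma''$, where $\rho'=(|\phi'|^2,f'^2)$ acts componentwise.

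Apply (6) and its companion, using the Euler–Lagrange equations of $(\phi',f')$, whose potentials are $U=\mathcal G\sigma'$. The terms containing $U$ cancel the cross term of $V$, leaving

$$
E-2F_0=\int_{\mathbb T}\Big(\beta'|D\phi''|^2-\nu'|\nabla f''|^2+V(\rho'\sigma'')-V(\sigma'')\Big).
$$

Since $0\le\nu',\beta'\le1$ and eventually $\alpha\le1/2$,

$$
V(\rho'\sigma'')-V(\sigma'')\le2g\beta'\nu''^2+2g_{12}\nu'\beta''\nu''\le C(\alpha\nu'+\beta')V(\sigma'').
$$

The integrand is thus at most $C(\alpha\nu'+\beta')e''$. By Lemma 3(b) and (10), the complement of $S_r$ contributes at most $C\lambda(r^2+o(1))$. On $S_r$ the potential terms contribute at most $O(\lambda\varepsilon^2)$.

It remains to evaluate $\int_{S_r}\beta'|D\phi''|^2$. On $S_{r/2}$, Lemma 4 and $\alpha(\mathcal G^{-1})_{11}=\lambda$ give $\alpha\nu'/\lambda-q_1\to0$ in $L^2$. Testing the equation $\Delta f'=gf'(\beta'-\alpha\nu')$ against a smooth $\zeta$ supported there gives

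$$
g\int\zeta f'(\beta'-\alpha\nu')=\int(f'-1)\Delta\zeta=O(\lambda).
$$

So the bounded functions $\beta'/\lambda-q_1$ tend weakly to zero. By (3), $|D\phi''|^2-q_2\to0$ in $L^1(S_r)$. The remaining integral is therefore $\lambda(\int_{S_r}q_1q_2+o(1))$, which proves (9).

### C. Lower bound and proof of Theorem 1

Let $(\psi_1,\psi_2)$ be a ground state. Primes now denote its two pieces in (2). By (9), each has energy at most $F_0+C\varepsilon^2$, and $\int R\le C\varepsilon^2$. Lemma 2 supplies sets $a$ and $b$ converging to triangular lattices $a^0$ and $b^0$. At this stage these could overlap or have different orientations.

Since $e=e'+e''+R$, (3) shows that discs of small fixed radius centred in $S_{r/2}$ carry energy below $\eta_0$. Lemma 3(a) gives $|\sigma|\le C\varepsilon^2$ on $S_{r/2}$, and the pieces inherit this bound. By (3), $v_1-w_a$ and $v_2-w_b$ tend to zero in $L^2(S_{r/2})$.

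Apply Lemma 4 to both pieces, discard $R\ge0$ outside $S_r$, and evaluate $\int_{S_r}R$ by (5). The terms $Z'$ and $Z''$ cancel, leaving

$$
E_0\ge2F_0+\lambda\int_{S_r}q_1q_2+\int_{S_r}Z-o(\varepsilon^2). \tag{11}
$$

In Case I this immediately gives

$$
E_0-2F_0\ge\lambda\Big(\int_{S_r}q_1q_2-o(1)\Big). \tag{12}
$$

In Case II, (9) and (11) give $\int_{S_r}Z=o(\varepsilon^2)$. Hence $\sigma_j/\varepsilon^2+q_j\to0$ in $L^2(S_r)$. Lemma 1 gives $E_0-2F_0\ge g_{12}\int_{S_r}\sigma_1^-\sigma_2^-$, and $g_{12}\varepsilon^4/\lambda\to1$. So (12) holds in this case too.

Compare (12) with (9), let $\varepsilon\to0$, and then let $r\to0$. By monotone convergence, $I(a^0,b^0)\le I_*$. The Proposition forces $b^0=a^0\pm z$ and gives (7). Both signs describe centroids of elementary triangles.

We have already shown that $|\psi_j|\to1$ uniformly on each $S_r$. The winding numbers follow from the convergence of the velocities and the quantisation of circulation. $\square$

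### D. Near the miscibility line: proof of Theorem 2

Bars denote spatial averages. We use the standard formula [1] for a LLL state of mean density one whose zeros form a lattice through $x_0$:

$$
|\phi|^2=\sum_{k=mk_1+nk_2}(-1)^{m+n+mn}\,e^{-|k|^2/4}\,e^{ik\cdot(x-x_0)}, \tag{13}
$$

where $k_1,k_2$ is a basis of the reciprocal lattice.

*Honeycomb-symmetric states.* For given translation eigenvalues, each Landau level contains one state. The ladder operator changes the rotation eigenvalue by $e^{\pm2\pi i/3}$, so only the levels $0,3,6,\dots$ occur. Thus $\psi_j=p\phi+\eta$, where $\phi$ is the LLL state, $\eta\perp\phi$, and $\overline{|D\eta|^2}\ge7\,\overline{|\eta|^2}$.

Put the origin at the centre of a hexagon. Let $P_1,P_2,P_3$ be the sums of $e^{ik\cdot x}$ over the first three shells of $\Lambda^*$. Then $P_1\ge-3$ and $P_1^2=6+2P_1+2P_2+P_3$.

With $\gamma=e^{-\pi/\sqrt3}\in(0.163,0.1631)$, formula (13) gives the expectations $3\gamma$, $-6\gamma^3$ and $-3\gamma^4$ for $P_1,P_2,P_3$ in the state $\phi$. The variance of $P_1$ is therefore at most $6+6\gamma-9\gamma^2<6.75$. Writing $\|\eta\|^2=\overline{|\eta|^2}$, we obtain

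$$
\overline{|D\psi_j|^2+(P_1/6-1)|\psi_j|^2}\ \ge\ \frac\gamma2|p|^2-\frac{\sqrt{6.75}}{3}|p|\,\|\eta\|+5.5\|\eta\|^2\ \ge\ 0.046\,\overline{|\psi_j|^2}.
$$

The last step holds because $(0.0815-0.046)(5.5-0.046)>6.75/36$. Sum over $j$, use $V\ge\frac14(g+g_{12})(\sigma_1+\sigma_2)^2$, and minimise pointwise over $\sigma_1+\sigma_2$. This gives

$$
\overline e\ \ge\ 2.092-\frac{\overline{(1.046-P_1/6)^2}}{g+g_{12}}\ \ge\ 2.092-\frac{1.27}{g+g_{12}}\ >\ 2.085 .
$$

*A better state.* Let $\phi_1,\phi_2$ be LLL states on square lattices offset by half a diagonal. They fit in a cell formed by a row of $N$ squares. Put $n_\pm=\frac12(|\phi_1|^2\pm|\phi_2|^2)$ and $\psi_j=\phi_j/\sqrt{n_+}$. By (6) with $U=-1$,

$$
\overline e=2+\overline{\Big(\tfrac12|\nabla n_+|^2+(g-g_{12})\,n_-^2\Big)\Big/n_+^2}.
$$

The functions $n_+$ and $n_-$ consist of the terms of (13) with $m+n$ even and odd, respectively. Consequently

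$$
n_+\ge1-4e^{-\pi}-4e^{-2\pi}-\cdots>0.819,
$$

$$
\overline{|\nabla n_+|^2}=16\pi e^{-2\pi}+32\pi e^{-4\pi}+\cdots<0.0943,\qquad
\overline{n_-^2}=4e^{-\pi}+8e^{-5\pi}+\cdots<0.173 .
$$

Hence $\overline e<2+(0.04715+0.173/20)/0.67<2.084$, which is below the energy of every honeycomb-symmetric state. $\square$

## V. Conclusions

The honeycomb is the asymptotic ground state throughout the repulsive miscible region, outside a strip of bounded width along $g_{12}=g$. It is selected among all wavefunctions on the cell, with locking energy $L\lambda/4$ per unit area. The strip cannot shrink to zero width.

Several questions remain open. We work at fixed chemical potentials. The constant $K$ is not explicit and may depend on $N$, so the limit $N\to\infty$ at fixed coupling is not covered. We prove convergence to the honeycomb rather than exact periodicity at finite coupling. Finally, (8) bounds the intercepts $\overline T_j-g$ but does not show that they converge.

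## Appendix: Variational framework details

### 1. Proof of Lemma 2

On a cell carrying a triangular lattice $a$, take $\phi=\min(1,d_a/\varepsilon)e^{i\Theta_a}$ and $f^2=2-|\phi|^2$. Then $V=\nu^2/\varepsilon^2$, which gives the bound on $F_0$.

The functional $F$ dominates the Ginzburg–Landau energy $\int|D\phi|^2+\nu^2/2\varepsilon^2$. We use the ball construction and Jacobian estimate of [14, Theorems 4.1 and 6.1]. They are local, and apply on the torus at radii small compared with its sides.

For energy $O(\log(1/\varepsilon))$ and small $r\ge\varepsilon^{1/4}$, they provide families $\mathcal B_r$ of disjoint discs of total radius $r$, increasing with $r$, outside which $|\phi|\ge1-\varepsilon^{1/8}$. If the discs have centres $x_i$ and degrees $n_i$, then $n=\sum|n_i|\le C$, and

$$
\int_{\mathcal B_r}e\ge2\pi n\Big(\log\frac r\varepsilon-C\Big),\qquad
\Big\|\operatorname{curl}J+1-2\pi\sum_i n_i\delta_{x_i}\Big\|_{(C^{0,1})^*}\le Cr\log\frac1\varepsilon . \tag{A1}
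$$

The flux imposes $\sum n_i=N$.

*The cell does not degenerate.* Let $\ell$ be its shorter side. On half of the closed lines of length $\ell$, the magnetic holonomy is at distance at least $\pi/2$ from $2\pi\mathbb Z$. On these lines $\int|D\phi|^2\ge(\pi/2\ell)^2\int|\phi|^2$. Hence $F\ge c_0\min(\ell^{-2},\varepsilon^{-2})$, and so $\ell^{-2}\le C\log(1/\varepsilon)$.

If $\ell$ is small, apply (A1) with $r=\ell/10$ and add the energy of those lines that miss $\mathcal B_r$. This gives $c_0\ell^{-2}\le2\pi N\log(1/\ell)+C$. Thus $\ell$ is bounded below.

*The vortices are simple and separated.* Put $\delta=\varepsilon^{1/(4N)}$. For $\mathcal B_\delta$, (A1) and the energy bound force $n=N$, so no degree is negative. Along a subsequence, the discs of positive degree accumulate at distinct points with total degrees $N_l\ge1$.

Fix a small $r$. Circles of radius $t>r$ about the $l$th point that miss $\mathcal B_r$ have degree $N_l$, for $t$ up to a fixed radius. They carry energy at least $(1-o(1))(2\pi N_l-\pi t^2)^2/2\pi t$. The excluded radii have measure at most $2r$. Adding the energy in $\mathcal B_r$ gives

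$$
\sum_lN_l^2\log\frac1r\le N\log\frac1r+C .
$$

Letting $r\to0$ shows that every $N_l=1$. Let $a$ be the set of centres of the $N$ charged discs of $\mathcal B_\delta$, and write $d=d_a$ and $w=w_a$.

*Lower bound outside the cores.* Let $\delta^{2/3}\le t\le\delta^{1/3}$. We have the identity

$$
e=X+|w|^2+2w\cdot(J-w)+\nu|w|^2 . \tag{A2}
$$

Define $h_t$ from $h_a$ by replacing the singular term $\log d$ with $\log t$ where $d<t$. Its Lipschitz norm is $O(1/t)$, and its gradient is bounded where $d<t$. Testing (A1) with $h_t$ gives

$$
\Big|\int_{d>t}w\cdot(J-w)\Big|\le C\,\frac\delta t\log\frac1\varepsilon+C\int_{d<t}(|J|+|w|)\le C\delta^{1/4}.
$$

Since $\nu\ge0$,

$$
F(\phi,f)\ge\int_{d<t}e+2\pi N\log\frac1t+W(a)+\int_{d>t}X-C\delta^{1/4}. \tag{A3}
$$

*Moving the cores.* Call $t$ good if the circles $d=t$ miss $\mathcal B_\delta$, and put $y(t)=t\int_{d=t}X$. On each such circle $\phi=|\phi|e^{i(\Theta_a+\chi)}$, with $\chi$ single-valued. After a constant phase rotation of each core, $\chi$ has mean zero.

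Take a cell carrying a triangular lattice $\tilde a$. Translate the $N$ discs $d<t$ to its sites, replacing the phase $\Theta_a$ by $\Theta_{\tilde a}$. This changes the velocity in each disc by a bounded field. The energy therefore changes by at most $C\int_{d<t}(|D\phi|+1)\le C\delta^{1/4}$.

On the annuli $t<d_{\tilde a}<2t$, extend the boundary values of $\sigma$ and $\chi$ by multiplying them by $2-d_{\tilde a}/t$. Outside, take $(e^{i\Theta_{\tilde a}},1)$. Since $V$ is quadratic in $\sigma$ and $t\ge\varepsilon$, Poincaré's inequality gives $\int X\le Cy(t)$ on the annuli.

There the last two terms of (A2) are at most $2(1-\nu)w_{\tilde a}\cdot\nabla\chi$. The singular, azimuthal part of $w_{\tilde a}$ is orthogonal to $\nabla\chi$ in $L^2$. The rest contributes at most

$$
C\int|\nabla\chi|+\frac Ct\int\nu|\nabla\chi|\le C\big(y(t)+t^2\big).
$$

We obtain

$$
F_0\le\int_{d<t}e+2\pi N\log\frac1t+W_\triangle+Cy(t)+C\delta^{1/4}. \tag{A4}
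$$

*Hole filling.* Put $Y(t)=W(a)-W_\triangle+\int_{d>t}X$. It is nonincreasing, and $y=-tY'$. By (A3), (A4) and the hypothesis,

$$
Y(t)\le-CtY'(t)+C\delta^{1/4}
$$

for almost every good $t$. The other radii have measure at most $2N\delta$, and $Y(\delta^{2/3})\le C\log(1/\varepsilon)$. Integrating from $\delta^{2/3}$ to $\delta^{1/3}$ gives $Y(\delta^{1/3})\le C\varepsilon^c$.

By (C), both parts of $Y$ are nonnegative. This proves (3) and $W(a)-W_\triangle\le C\varepsilon^c$.

Finally, $W$ is real-analytic in the points and the aspect ratio, away from collisions. Łojasiewicz's inequality [15] bounds the distance to $\{W=W_\triangle\}$ by a constant times a positive power of $W-W_\triangle$. By (C), that set consists of triangular lattices. $\square$

### 2. Proof of Lemma 3

(a) The Euler–Lagrange equations are $D^2\psi_j=U_j\psi_j$ with $U=\mathcal G\sigma$. For $F$, the second component has $\mathbf A=0$. Put $\rho_j=|\psi_j|^2$ and $\kappa=\sum_j|D\psi_j|^2$. Then

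$$
\tfrac12\Delta\rho_j=|D\psi_j|^2+U_j\rho_j. \tag{A5}
$$

Using (A5), the Bochner formula and $\mathcal G\ge0$, we find

$$
\Delta V\ge2\sum_j\rho_jU_j^2-2|U|\kappa,\qquad \Delta\kappa\ge-2|U|\kappa-4\kappa .
$$

Uniformity as $\alpha\to1$ comes from the inequality

$$
|U|^2\le C\Big(\sum_j\rho_jU_j^2+V^2\Big),
$$

with $C$ absolute. To prove it, note that $U_1\pm U_2=(g\pm g_{12})(\sigma_1\pm\sigma_2)$ and $4V=\sum_\pm(g\pm g_{12})(\sigma_1\pm\sigma_2)^2$. There are three cases.

- If both $\rho_j\ge1/4$, the inequality is immediate.
- If $\rho_1+\rho_2\le1$, then $|U_1\pm U_2|\le4V$.
- Otherwise, say $\rho_1<1/4$ and $\rho_2>3/4$. Then $|U_1-U_2|\le8V$ and $U_2^2\le\frac43\rho_2U_2^2$.

Since also $|U|^2\ge2V/\varepsilon^2$, we obtain

$$
\Delta e\ge-C(e+e^2),\qquad \Delta V\ge c_0\varepsilon^{-2}V-Ce^2 .
$$

The small-energy mean value inequality for the first differential inequality [16] gives $e\le CM$ on $B_{s/2}$. Comparison with a radial exponential barrier in the second gives $V\le C\varepsilon^2M^2+CMe^{-c_0s/\varepsilon}$ on $B_{s/4}$. This proves (a).

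(b) Let $c_1$ be the exponent in (3). Put $s=\varepsilon^{c_1/4}$ and $c=c_1/16$, and let $d_a(x)\ge\varepsilon^c$. Since $|\nabla w_a|\le Cd_a^{-2}$ and $e\le2X+2|w_a|^2$,

$$
\int_{B_s(x)}e\le Cs^2Q(x)\to0 .
$$

Part (a) gives $e\le CQ(x)$ and $V\le C\varepsilon^2Q(x)^2$ on $B_{s/4}(x)$. In particular, $\nu\le C\varepsilon^2Q(x)$ there.

The equation $\Delta f=gf(\beta-\alpha\nu)$ implies $\Delta\beta\ge2gf^2(\beta-\alpha\nu)$. At a maximum of $\beta$ this gives $\beta\le\alpha$. An exponential barrier on $B_{s/4}(x)$ then gives

$$
\beta(x)\le\alpha\sup_{B_{s/4}(x)}\nu+C\alpha e^{-c_0s/\varepsilon}\le C\lambda Q(x).
$$

For the integral bound, integrate $\Delta f/f=U_2$ and the sum of (A5) over $j$:

$$
\int U_2=\int\frac{|\nabla f|^2}{f^2},\qquad \int(U_1+U_2)=-\int(\kappa+2V).
$$

Both are $O(\log(1/\varepsilon))$. Since $\sigma=\mathcal G^{-1}U$, it follows that $\int\nu\le C\varepsilon^2\log(1/\varepsilon)$. Lastly, $\int\Delta f=0$ gives $\int\beta\le\int f\beta=\alpha\int f\nu\le\sqrt2\,\alpha\int\nu$. $\square$
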